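\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definitn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Improved Rate Bounds for Weighted Superimposed Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted superimposed code (WSC) is a set of unit vectors whose bounded
integer combinations with at most $K$ terms lie at distance at least $d$ from
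one another. Dai and Milenkovic placed the exponent of $l_1$-WSCs, and that of
nonnegative $l_1$-WSCs, between $(\log K)/(4K)$ and $(\log K)/K$ for large $K$.
We double both lower bounds. More generally, for $1\le p\le\infty$ and
$q=\min(p,2)$, the exponent of $l_p$-WSCs lies between $(\log K)/(2qK)$ and
$(\log K)/(qK)$, up to terms of order $1/K$. The lower bound is achieved with
nonnegative codewords, unbounded weights, and the largest possible distance
$d=1$. The upper bound is exact to the same accuracy if the decoder may output
a list whose size does not grow with the codelength. For Euclidean codes,
weighted or not, we lower the upper bound to
$\frac{1}{2K}\log\frac{2K}{\pi d^{2}}+O(K^{-4/3})$. This last improvement is in
the second-order term only.
\end{abstract}

\section{Introduction}

A superimposed code allows one to tell, from a superposition of a few
codewords, which codewords took part in it. In the work of Kautz and Singleton
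\cite{KS}, the codewords are binary and they are superimposed by a bitwise OR.
Ericson and Gy\"orfi \cite{EG} considered ordinary sums of at most $K$ unit
vectors in Euclidean space, and asked that different sums be at distance at
least $d$. They showed that the exponent of these Euclidean superimposed codes
(ESCs) is asymptotically between $(\log K)/(4K)$ and $(\log K)/K$. F\"uredi and
Ruszink\'o \cite{FR} halved the upper bound, and also considered such codes in
other normed spaces.

With integer-valued compressed sensing in mind, Dai and Milenkovic \cite{DM}
let each codeword carry an integer weight from $\{-t,\ldots,t\}$. Their main
result consists of three pairs of bounds for the resulting weighted
superimposed codes (WSCs). In units of $(\log K)/K$, the exponent lies in
$[1/4,1/2]$ for the Euclidean norm, in $[1/4,1]$ for the $l_1$-norm, and in
$[1/4,1]$ for the $l_1$-norm with nonnegative codewords
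\cite[Theorems~1--3]{DM}. They left open whether the upper bound $1$ can be
lowered for any $p\ne2$. We know of no later improvement of these bounds.

All three lower bounds in \cite{DM} use Gaussian matrices, or their entrywise
absolute values. A signed sum of $K$ such codewords typically has norm of order
$\sqrt K$, whereas the $l_1$-norm leaves room for sums of norm $K$. We fill
this room by drawing the entries from a gamma distribution with shape parameter
of order $1/K$. One codeword then has most of its mass on a fraction of order
$1/K$ of the coordinates, while a sum of $K$ codewords has a bounded density on
a scale $K$ times larger than the mean entry. Sparse and heavy-tailed matrices
are familiar tools for the $l_1$-norm: see the stable sketches of Indyk
\cite{Indyk}, the expander matrices of Berinde et al.\ \cite{BGIKS}, and, for
general $p$, \cite{AGR}. The restricted isometry constructions in
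\cite{BGIKS,AGR} give rates of order at most $1/K$, and hence do not bear on
the coefficient of $(\log K)/K$.

The gamma ensemble raises both $l_1$ lower bounds from $1/4$ to $1/2$. We also
obtain bounds within a factor of two of each other for every $l_p$-norm, a
sharper upper bound for the Euclidean norm, and the exact leading term for
codes decoded with bounded lists. We do not close the remaining factor of two
for unique decoding. In particular, the leading constants $1/4$ and $1/2$ for
the Euclidean norm are unchanged.

Section~\ref{sec:app} interprets the results in two applications, and
Section~\ref{sec:def} fixes notation. The theorems are stated in
Section~\ref{sec:main}. Upper bounds are proved in Section~\ref{sec:ub}, and
lower bounds in Sections~\ref{sec:lb} and~\ref{sec:list}.
Section~\ref{sec:concl} concludes, and the Appendix collects elementary
auxiliary facts.

\section{Motivating Applications}\label{sec:app}

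Both of the following models are taken from \cite{DM}. Here $N$ is the number
of codewords and $m$ is their length, and $N$ tends to infinity before $K$ does.

\emph{Compressive sensing microarrays}: The $m$ rows of the code matrix stand
for probes, and the $N$ columns for targets. Each column lists hybridization
probabilities, so it is nonnegative with unit $l_1$-norm. The bound of
\cite{DM} guarantees that about $4K\log N/\log K$ probes identify $K$ targets
and their integer concentrations. Theorem~\ref{thm:lp} shows that half as many
suffice, with no bound on the concentrations.

\emph{Signature codes for the adder channel}: At most $K$ users transmit
integer multiples of unit-energy signatures, and the noise has norm less than
$d/2$. Theorem~\ref{thm:l2} reduces the known upper bound on the number of
users by a factor exponential in $m$, even if all transmitted amplitudes are
equal.

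\section{Definitions and Terminology}\label{sec:def}

Logarithms are natural. We fix $1\le p\le\infty$, read $1/\infty$ as $0$, and
write
\[
q=\min(p,2).
\]
A code is identified with the matrix $\bC\in\mathbb{R}^{m\times N}$ whose
columns are its codewords $\bv_1,\ldots,\bv_N$. For a positive integer $t$ let
$B_t=\{-t,\ldots,t\}$, and let $B_\infty=\mathbb{Z}$. With $\nm{\bb}_0$ denoting
the number of nonzero entries of $\bb$, put
\[
\mathcal{B}_K=\{\bb\in B_t^N:\ \nm{\bb}_0\le K\}.
\]

\begin{definitn}[WSCs, following Dai and Milenkovic]
The matrix $\bC$ is an $l_p$-WSC with parameters $(N,m,K,d,B_t)$ if
$\nm{\bv_j}_p=1$ for all $j$, and $\nm{\bC\bb_1-\bC\bb_2}_p\ge d$ for all
distinct $\bb_1,\bb_2\in\mathcal{B}_K$. It is \emph{nonnegative} if it has no
negative entry.
\end{definitn}

Comparing one codeword with the empty sum shows that $d\le1$. An $l_2$-WSC is
called a weighted Euclidean superimposed code (WESC). Replacing $B_t$ by
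$\{0,1\}$ in its definition gives an ESC, so every WESC is an ESC.

\begin{definitn}[List WSCs]
The matrix $\bC$ is an $l_p$-WSC \emph{with list size $L$} if $\nm{\bv_j}_p=1$
for all $j$, and each open $l_p$-ball of radius $d/2$ contains $\bC\bb$ for at
most $L$ vectors $\bb\in\mathcal{B}_K$.
\end{definitn}

For $L=1$ the two definitions agree. If $N(m)$ is the largest size of an
$l_p$-WSC of length $m$, the \emph{code exponent} is
\[
R_p(K,d,B_t)=\limsup_{m\to\infty}\frac{\log N(m)}{m}.
\]
We add a superscript $+$ for nonnegative codes and a second subscript $L$ for
list size $L$. The exponent of ESCs is $R_2(K,d,\{0,1\})$.

\section{Bounds on the Cardinality of WSC Families}\label{sec:main}

Throughout the paper we assume that
\begin{equation}\label{eq:range}
K\ge K_0,\qquad 1/K\le d\le1,
\end{equation}
where $K_0$ is a sufficiently large absolute constant. This covers every fixed
$d\in(0,1]$ as $K\to\infty$. We have not tried to optimize $K_0$ or the
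constant $17$ below.

\begin{thm}\label{thm:lp}
For all $1\le p\le\infty$ and $1\le t\le\infty$,
\begin{equation}\label{eq:lp}
\frac{1}{2K}\left(\log\frac{K^{1/q}}{d}-17\right)
\le R_p^+(K,d,B_t)\le R_p(K,d,B_t)
\le\frac1K\left(\log\frac{K^{1/q}}{d}+2\right).
\end{equation}
In particular, for every fixed $d\in(0,1]$, both $l_1$-WSCs and nonnegative
$l_1$-WSCs have exponent at least $\frac{\log K}{2K}(1-o(1))$, uniformly in $t$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sub:ublp} for the upper bound and Section~\ref{sec:lb} for the
lower bound.
\end{IEEEproof}

\begin{remrk}
The coefficients of $(\log K)/K$ compare as follows.
\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Dai and Milenkovic} &
   \multicolumn{2}{c}{Theorem~\ref{thm:lp}}\\
Family & lower & upper & lower & upper\\ \hline
$l_1$ & $1/4$ & $1$ & $1/2$ & $1$\\
nonnegative $l_1$ & $1/4$ & $1$ & $1/2$ & $1$\\
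$l_p$, $1<p<2$ & -- & $1$ & $1/(2p)$ & $1/p$\\
$l_2$ & $1/4$ & $1/2$ & $1/4$ & $1/2$\\
$l_p$, $2<p\le\infty$ & -- & $1$ & $1/4$ & $1/2$
\end{tabular}
\end{center}
The general upper bound in \cite{DM} is stated for integer $p$, but its proof
applies to any norm. The lower bound for nonnegative codes in \cite{DM}
restricts the growth of $t$, and (\ref{eq:lp}) does not. Note also that the new
lower bound for $l_1$ equals the upper bound for $l_2$ to leading order.
\end{remrk}

For the Euclidean norm, the upper bound can be made more precise.

\begin{thm}\label{thm:l2}
For all $1\le t\le\infty$,
\begin{equation}\label{eq:l2}
R_2(K,d,B_t)\le R_2(K,d,\{0,1\})
\le\frac{1}{2K}\log\frac{2K}{\pi d^2}+\frac{3}{K^{4/3}}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Section~\ref{sub:ubl2}.
\end{IEEEproof}

\begin{remrk}
Write the upper bound as $\frac1{2K}\log(cK/d^2)+o(1/K)$. Theorem~1 of
\cite{DM} has $c=4(t+1)^2$. The method of \cite{FR} packs the superpositions
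into a ball of radius about $\sqrt K$, and gives $c=4$ when optimized. Combined
with the best known bound on the density of sphere packings \cite{OAI}, it
gives $c=2e/\pi$. Theorem~\ref{thm:l2} has $c=2/\pi$, and the additional factor
$e$ is our contribution. If the bound of Kabatiansky and Levenshtein \cite{KL}
is used in place of \cite{OAI}, our proof gives $c=0.642$ instead of
$2/\pi=0.6366\ldots$.
\end{remrk}

The last result shows that the upper bound in (\ref{eq:lp}) is attained once
bounded lists are allowed.

\begin{thm}\label{thm:list}
For each $K$ and each finite $t$ there is an $L_0=L_0(K,t)$ such that, for all
$L\ge L_0$ and $1\le p\le\infty$,
\[
\frac1K\left(\log\frac{K^{1/q}}{d}-17\right)
\le R_{p,L}^+(K,d,B_t)\le R_{p,L}(K,d,B_t)
\le\frac1K\left(\log\frac{K^{1/q}}{d}+2\right).
\]
\end{thm}
\begin{IEEEproof}
See Section~\ref{sub:ublp} for the upper bound and Section~\ref{sec:list} for
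the lower bound.
\end{IEEEproof}

\begin{remrk}
By Theorem~\ref{thm:lp}, the leading term $(\log K)/K$ of the upper bound in
\cite{DM} can be lowered for every $p>1$. By Theorem~\ref{thm:list}, for $p=1$
it cannot be lowered by any argument that also applies to bounded lists, as
volume comparisons do.
\end{remrk}

We outline the proofs. The general upper bound adapts the argument of \cite{FR}
to $l_p$. For Theorem~\ref{thm:l2} we show that a random superposition is, near
the origin, essentially at least as concentrated as a Gaussian vector with the
same second moment. The density of such a Gaussian vector at the origin exceeds
its typical value by the factor $e^{m/2}$, and we apply the packing bound
there. For the lower bounds we stack two matrices. A short binary matrix
handles combinations of at most about $K^{1/3}$ codewords, and a random matrix,
which takes up almost all the rows, handles the longer ones.

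\section{Proof of the Upper Bounds by Packing Arguments}\label{sec:ub}

\subsection{General $l_p$-Norms}\label{sub:ublp}

Let $\bC$ be an $l_p$-WSC with list size $L\ge1$ and $N\ge K$. Let $J$ be a set
of $K$ indices, and let $\epsilon_j$, $j\in J$, be independent uniform signs.

For $p\le2$, Jensen's inequality gives the classical estimate
\[
\E\Big\Vert\sum_{j\in J}\epsilon_j\bv_j\Big\Vert_p^p
\le\sum_{i=1}^m\Big(\sum_{j\in J}C_{i,j}^2\Big)^{p/2}
\le\sum_{i=1}^m\sum_{j\in J}|C_{i,j}|^p=K.
\]
Hence each $J$ is the support of some $\bb\in\mathcal{B}_K$ with
$\nm{\bC\bb}_p\le K^{1/p}$. The open balls of radius $d/2$ around these
$\binom NK$ superpositions cover no point more than $L$ times. Comparing
volumes,
\[
\binom NK\le L\left(1+\frac{2K^{1/p}}{d}\right)^m.
\]

For $p>2$, put $\eta=m^{1/2-1/p}$, so that $\nm{\bv_j}_2\le\eta$. Averaging over
signs, each $J$ is the support of some $\bb\in\mathcal{B}_K$ with
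$\nm{\bC\bb}_2\le\eta\sqrt K$. The open cube of side $dm^{-1/p}$ centered at
$\bC\bb$ lies in the open $l_p$-ball of radius $d/2$ with the same center. It
also lies in the Euclidean ball of radius $\eta(\sqrt K+d/2)$ around the origin.
The Euclidean unit ball has volume at most $(2\pi e/m)^{m/2}$, so
\[
\binom NK\le L\left(\sqrt{2\pi e}\left(\frac{\sqrt K}{d}+\frac12\right)\right)^m.
\]

Both $3$ and $\frac32\sqrt{2\pi e}$ are less than $e^2$. Thus in both cases
$(N/K)^K\le L(e^2K^{1/q}/d)^m$. Letting $m\to\infty$ proves the upper bounds in
Theorems~\ref{thm:lp} and~\ref{thm:list}.

\subsection{The Euclidean Norm}\label{sub:ubl2}

Let $\Delta_m$ be the largest density of a packing of $\mathbb{R}^m$ by equal
balls. We use the bound
\begin{equation}\label{eq:density}
\limsup_{m\to\infty}\Delta_m^{1/m}\le\sqrt{e/(2\pi)}.
\end{equation}
It follows from the linear programming bound of Cohn and Elkies \cite{CE},
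whose optimal value is $(e/(2\pi))^{m/2+o(m)}$ by
\cite[Chapter~1, Theorem~1.1]{OAI}; see also \cite[Section~1]{Salmon}. The idea
of exploiting the Gaussian shape of a long convolution through a Fourier moment
has a one-dimensional precedent in Green's work on $B_h$ sets \cite{Green}.

Let $\bC$ be an ESC, and assume for now that $K$ is even. Put
\[
u=K^{-1/3},\qquad\lambda=mu^2.
\]
Let $I_1,\ldots,I_K$ be independent uniform indices in $\{1,\ldots,N\}$, and
define
\[
\bs=\sum_{j\le K/2}\bv_{I_j}-\sum_{j>K/2}\bv_{I_j},\qquad
W=\E\,e^{-\lambda\nm{\bs}_2^2/2}.
\]

\begin{lemma}\label{lem:peak}
One has $W\ge(ue^{-2u})^{m/2}$. Moreover, the tuples $(I_1,\ldots,I_K)$ with a
repeated index contribute at most $\frac{K^2}{2N}W^{1-2/K}$ to $W$.
\end{lemma}
\begin{IEEEproof}
Let $\varphi(\theta)=\frac1N\sum_je^{\ii\langle\theta,\bv_j\rangle}$, and let
$g_\tau$ be the centered Gaussian density on $\mathbb{R}^m$ with covariance
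$\tau\mathbf{I}$. Since
$\int e^{\ii\langle\theta,\bx\rangle}g_\tau(\theta)\,d\theta
=e^{-\tau\nm{\bx}_2^2/2}$ and the codewords have unit norm,
\[
W=\int|\varphi|^Kg_\lambda,\qquad\int\varphi\,g_\tau=e^{-\tau/2}.
\]
Take $\tau=m/K=u\lambda$ and $\kappa=K/(K-1)$. H\"older's inequality, followed
by a Gaussian integration, gives
\[
e^{-m/2}=\left(\int\varphi\,g_\tau\right)^K
\le W\left(\int g_\tau^{\kappa}g_\lambda^{1-\kappa}\right)^{K-1}
=W\left[u\left(1+\frac{1-u}{K-1}\right)^{K-1}\right]^{-m/2}.
\]
From $\log(1+x)\ge x-x^2/2$ for $x\ge0$ we get
\[
(K-1)\log\left(1+\frac{1-u}{K-1}\right)\ge1-u-\frac1K\ge1-2u,
\]
which proves the first claim.

Fix $j<j'$. The event $I_j=I_{j'}$ has probability $1/N$, and the other $K-2$
indices are independent of $I_j$ and $I_{j'}$. So the event contributes
\[
\int\E\left[e^{\ii\langle\theta,\bs\rangle}\mathbf{1}\{I_j=I_{j'}\}\right]
g_\lambda(\theta)\,d\theta
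\le\frac1N\int|\varphi|^{K-2}g_\lambda\le\frac{W^{1-2/K}}{N},
\]
where the last step is Jensen's inequality. Summing over the pairs proves the
second claim.
\end{IEEEproof}

If $N<K^2W^{-2/K}$, then Lemma~\ref{lem:peak} gives, as $m\to\infty$,
\begin{equation}\label{eq:easy}
\frac{K\log N}{m}\le\frac13\log K+2u+o(1).
\end{equation}
Suppose instead that $N\ge K^2W^{-2/K}$. Then the tuples of distinct indices
contribute at least $W/2$ to $W$. Split the index set into two classes $P$ and
$P'$ by independent fair coin tosses. A tuple of distinct indices has its first
half in $P$ and its second half in $P'$ with probability $2^{-K}$. We may
therefore fix a split for which these tuples contribute at least $2^{-K-1}W$.

For $J\subset P$ and $J'\subset P'$, both of size $K/2$, let
$\bx(J,J')=\sum_{j\in J}\bv_j-\sum_{j\in J'}\bv_j$. For two different pairs,
\[
\bx(J_1,J_1')-\bx(J_2,J_2')
=\sum_{j\in J_1\cup J_2'}\bv_j-\sum_{j\in J_2\cup J_1'}\bv_j,
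\]
and the index sets on the right are different sets of size $K$. Hence the
points $\bx(J,J')$ form a set $\mathcal{S}$ with minimum distance at least $d$.
Each point comes from at most $K!$ of the retained tuples, so
\begin{equation}\label{eq:masslow}
\sum_{\bx\in\mathcal{S}}e^{-\lambda\nm{\bx}_2^2/2}
\ge\frac{N^K\,(ue^{-2u})^{m/2}}{2^{K+1}K!}.
\end{equation}

To bound the same sum from above, let $\xi\ge0$ be a random variable with
$\Pr(\xi\ge r)=e^{-\lambda r^2/2}$. The sum is the expected number of points of
$\mathcal{S}$ with norm at most $\xi$. By Lemma~\ref{lem:ball} in the Appendix
and Minkowski's inequality,
\begin{equation}\label{eq:massup}
\sum_{\bx\in\mathcal{S}}e^{-\lambda\nm{\bx}_2^2/2}
\le\Delta_m\left(\frac2d\right)^m\E(\xi+d)^m
\le\Delta_m\left(\frac2d\right)^m\left((\E\,\xi^m)^{1/m}+d\right)^m.
\end{equation}
Here $\E\,\xi^m=(2/\lambda)^{m/2}\Gamma(1+m/2)$, so
$(\E\,\xi^m)^{1/m}\to1/(u\sqrt e)$ by Stirling's formula. Combining
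(\ref{eq:density}), (\ref{eq:masslow}) and (\ref{eq:massup}), and using $d\le1$
and $u^{-3}=K$, we obtain
\begin{align}
\frac{K\log N}{m}
&\le\frac12\log\frac{e}{2\pi}+\log\frac2d
+\log\left(\frac{1}{u\sqrt e}+d\right)-\frac12\log u+u+o(1)\nonumber\\
&\le\frac12\log\frac{2K}{\pi d^2}+(1+\sqrt e)\,u+o(1).\label{eq:hard}
\end{align}
For $K\ge K_0$, the bound (\ref{eq:easy}) is stronger than (\ref{eq:hard}), so
(\ref{eq:hard}) holds in both cases. As $1+\sqrt e<2.65$, this proves
(\ref{eq:l2}) for even $K$. For odd $K$, apply (\ref{eq:hard}) with $K-1$ in
place of $K$. Under (\ref{eq:range}), this increases the bound on the exponent
by $O(K^{-2}\log K)$, which the constant $3$ absorbs. Theorem~\ref{thm:l2} is
proved.

\section{Proof of the Lower Bound for Nonnegative $l_p$-WSCs}\label{sec:lb}

In this section and the next, let
\[
\delta=\frac{3d}{2},\qquad k_0=\lceil K^{1/3}\rceil,\qquad
\gamma=\frac1K\left(\log\frac{K^{1/q}}{d}-16\right).
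\]
By (\ref{eq:range}), $0<\gamma\le(2\log K)/K$. The letter $m$ now denotes the
number of rows of a random matrix $\bH$. The final code is slightly longer.

\subsection{The Matrix $\bH$ and Its Column Norms}

Define a nonnegative random variable $X$ and two numbers $a,\alpha$ as follows.
\begin{itemize}
\item If $p\le2$, let $\alpha=6/K$, $a=K^{1/p}/48$ and $X=aY$, where $Y$ has
the gamma density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$ on $(0,\infty)$.
\item If $p>2$, let $\alpha=1$, $a=1/\sqrt{48}$, and let $X$ be uniform on
$[0,1/2]$.
\end{itemize}
In both cases $\alpha\le1$ and
\begin{equation}\label{eq:cf}
\left|\E\,e^{\ii\theta X}\right|\le(1+a^2\theta^2)^{-\alpha/2}
\qquad\text{for all }\theta\in\mathbb{R}.
\end{equation}
In the first case this is an equality, since
$\E\,e^{\ii\theta Y}=(1-\ii\theta)^{-\alpha}$. In the second it is
Lemma~\ref{lem:sinc} with $x=\theta/4$.

Let $\bh=m^{-1/p}(X_1,\ldots,X_m)^{T}$, where the $X_i$ are independent copies
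of $X$. We claim that
\begin{equation}\label{eq:norm}
\Pr\left(\nm{\bh}_p\le1/2\right)\ge1/2.
\end{equation}
For $p>2$ the event is certain. For $p\le2$, H\"older's inequality gives
\[
\E\,Y^p\le(\E\,Y)^{2-p}(\E\,Y^2)^{p-1}=\alpha(1+\alpha)^{p-1}\le12/K.
\]
Thus $\E\nm{\bh}_p^p\le12/48^p\le2^{-p-1}$, and (\ref{eq:norm}) follows from
Markov's inequality.

The matrix $\bH\in\mathbb{R}^{m\times N}$ has independent columns
$\bh_1,\ldots,\bh_N$, each distributed as $\bh$ \emph{conditioned on}
$\nm{\bh}_p\le1/2$.

\subsection{Short Superpositions and the Assembly of the Code}

The next lemma uses the concatenated construction of Kautz and Singleton
\cite{KS}, with a random outer code.

\begin{lemma}\label{lem:guard}
For each $N\ge2$ there is a nonnegative matrix $\bG$ with
$128k_0^2\lceil2\log N\rceil$ rows and $N$ columns of unit $l_p$-norm, such that
$\nm{\bG\bb}_p\ge(3/2)^{1/p}$ for all $\bb\in\mathbb{Z}^N$ with
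$2\le\nm{\bb}_0\le k_0$.
\end{lemma}
\begin{IEEEproof}
Let $\ell=\lceil2\log N\rceil$, $M=4k_0\ell$ and $Q=32k_0$. Choose $N$
independent uniform words of length $M$ over an alphabet of size $Q$. Two given
words agree in at least $\ell$ positions with probability at most
\[
\binom M\ell Q^{-\ell}\le(e/8)^\ell\le e^{-\ell}\le N^{-2}.
\]
So there is a choice in which every two words agree in fewer than $\ell$
positions. Replace each symbol by its indicator vector in $\{0,1\}^Q$. This
gives $N$ binary columns of length $MQ$ and weight $M$.

Each column in the support of $\bb$ has at least $M-k_0\ell=3M/4$ ones in rows
where all other columns in the support vanish. The combination with
coefficients $\bb$ therefore has at least $3M/2$ nonzero integer entries.
Multiplying the matrix by $M^{-1/p}$ completes the proof.
\end{IEEEproof}

Let $\mathbf{z}$ be the row vector with entries
$z_j=(1/2-\nm{\bh_j}_p^p)^{1/p}$ if $p<\infty$, and $z_j=0$ if $p=\infty$. Our
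code is
\begin{equation}\label{eq:code}
\bC=\left(\frac23\right)^{1/p}
\begin{bmatrix}\bG\\ \bH\\ \mathbf{z}\end{bmatrix}.
\end{equation}
It is nonnegative and its columns have unit $l_p$-norm. Together with
Lemma~\ref{lem:guard}, this gives $\nm{\bC\bb}_p\ge1$ for all integer vectors
with $1\le\nm{\bb}_0\le k_0$. Also $\nm{\bC\bb}_p\ge\frac23\nm{\bH\bb}_p$ for
all $\bb$. Hence, for nonzero $\bb\in\mathbb{Z}^N$,
\begin{equation}\label{eq:bad}
\nm{\bC\bb}_p<d\quad\Longrightarrow\quad
\nm{\bb}_0>k_0\ \text{ and }\ \nm{\bH\bb}_p\le\delta.
\end{equation}

The added rows cost little. Let $N=\lfloor e^{Rm}\rfloor$ with $0<R\le\gamma$.
As $m\to\infty$, the rate of $\bC$ tends to
\begin{equation}\label{eq:loss}
\frac{R}{1+256k_0^2R}\ge R-256k_0^2\gamma^2\ge R-\frac1{2K},
\end{equation}
because $k_0^2\gamma^2=O(K^{-4/3}\log^2K)$ and $K\ge K_0$.

\subsection{The Distance Between Long Superpositions}

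The main estimate says that each codeword in a superposition lowers the
probability of hitting a given ball by a factor $e^{-\gamma m}$. Its proof
bounds a concentration function by an integral of a characteristic function, in
the manner of Esseen \cite{Esseen}.

\begin{thm}\label{thm:small}
Let $\bb\in\mathbb{Z}^N$ have $k$ nonzero entries, where
$K^{1/3}/3\le k\le K$. Put $D=e(\delta/a)^{\alpha/2}$. For every
$\by\in\mathbb{R}^m$,
\[
\Pr\left(\nm{\bH\bb-\by}_p\le\delta\right)
\le2^K\left(\min\left\{e^{-k\gamma},\ D\nm{\bb}_\infty^{-\alpha/2}\right\}\right)^m.
\]
\end{thm}
\begin{IEEEproof}
Assume that $b_1,\ldots,b_k$ are the nonzero entries. The event involves only
$k$ columns. By (\ref{eq:norm}), we may remove their conditioning at the cost
of a factor $2^k\le2^K$. The coordinates $S_1,\ldots,S_m$ of $m^{1/p}\bH\bb$ are
then independent copies of $S=\sum_{j=1}^kb_jX_j$. Since $q\le p$, the event
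implies
\[
\frac1m\sum_{i=1}^m\left|S_i-m^{1/p}y_i\right|^q\le\delta^q.
\]
By Chernoff's inequality, for every $\sigma>0$ this has probability at most
\[
\left(e^{(\delta/\sigma)^q}\sup_{y\in\mathbb{R}}
\E\,e^{-|S-y|^q/\sigma^q}\right)^m.
\]
Let $Z$ be the stable random variable of Lemma~\ref{lem:stable}, independent of
$S$. Then $\E\,e^{-|S-y|^q/\sigma^q}=\E\,e^{\ii Z(S-y)/\sigma}$. Conditioning on
$Z$ and applying (\ref{eq:cf}), the last display is at most $\psi(\sigma)^m$,
where
\[
\psi(\sigma)=e^{(\delta/\sigma)^q}\,
\E\prod_{j=1}^k\left(1+\frac{a^2b_j^2Z^2}{\sigma^2}\right)^{-\alpha/2}.
\]
Keeping only a factor with $|b_j|=\nm{\bb}_\infty$ and applying
Lemma~\ref{lem:stable} gives $\psi(\delta)\le D\nm{\bb}_\infty^{-\alpha/2}$.

It remains to find a $\sigma$ with $\psi(\sigma)\le e^{-k\gamma}$. Put
$s=k\alpha/2$. As $|b_j|\ge1$, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:psi}
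\psi(\sigma)\le e^{(\delta/\sigma)^q}\cdot
\begin{cases}(\sigma/a)^s,&s\le1,\\ \sigma/(a\sqrt s),&s\ge1.\end{cases}
\end{equation}
Let $w=72e\,d/(3k)^{1/q}$. Since $(72e)^3<e^{16}$, $d\le1$ and $(3k)^3\ge K$,
\begin{equation}\label{eq:w}
w^3\le e^{-K\gamma}<1
\qquad\text{and}\qquad
\frac{72e\,d}{K^{1/q}}\le e^{-K\gamma}\le e^{-k\gamma}.
\end{equation}
There are three cases.
\begin{enumerate}
\item Let $p\le2$ and $k\le K/3$. Then $s=3k/K\le1$. For
$\sigma=\delta s^{-1/p}$, (\ref{eq:psi}) and (\ref{eq:w}) give
\[
\psi(\sigma)\le\left(\frac{e\delta}{as^{1/p}}\right)^s=w^{3k/K}\le e^{-k\gamma}.
\]
\item Let $p\le2$ and $k>K/3$. Then $s>1$, and
\[
\psi(\delta)\le\frac{e\delta}{a}=\frac{72e\,d}{K^{1/p}}\le e^{-k\gamma}.
\]
\item Let $p>2$. Then $s=k/2\ge1$, as $K\ge K_0$, and
\[
\psi(\delta)\le\frac{e\delta}{a\sqrt{k/2}}
=\frac{18\sqrt2\,e\,d}{\sqrt{3k}}\le w.
\]
If $k\le K/3$, then $w\le e^{-K\gamma/3}\le e^{-k\gamma}$. If $k>K/3$, then
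$w\le72e\,d/\sqrt K\le e^{-k\gamma}$.
\end{enumerate}
This proves the theorem.
\end{IEEEproof}

We can now prove the lower bound of Theorem~\ref{thm:lp}. Fix $0<R<\gamma/2$
and let $N=\lfloor e^{Rm}\rfloor$. By (\ref{eq:bad}), the matrix $\bC$ is a WSC
for $t=\infty$, and hence for every $t$, unless $\nm{\bH\bb}_p\le\delta$ for
some $\bb\in\mathbb{Z}^N$ with $k_0<\nm{\bb}_0\le2K$.

Fix an integer vector $\bb$ with $n$ nonzero entries, $k_0<n\le2K$. Select
$k=\min(n,K)$ of these entries, including one of largest modulus. Then
$k\ge n/2$ and $k\ge K^{1/3}$. Condition on the columns that were not selected,
and apply Theorem~\ref{thm:small} to the selected ones. This gives
\[
\Pr\left(\nm{\bH\bb}_p\le\delta\right)
\le2^K\left(\min\left\{e^{-n\gamma/2},\ D\nm{\bb}_\infty^{-\alpha/2}\right\}\right)^m.
\]
Fix an integer $m_0$ with $m_0\alpha/2>2K$. For $m\ge m_0$, use the second term
of the minimum in $m_0$ of the $m$ factors, and the first term in the others.
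By the union bound, $\bC$ fails to be a WSC with probability at most
\[
2^KD^{m_0}\sum_{n=k_0+1}^{2K}N^ne^{-(m-m_0)n\gamma/2}
\sum_{\bb\in\mathbb{Z}^n\setminus\{\mathbf{0}\}}\nm{\bb}_\infty^{-m_0\alpha/2}.
\]
The inner sums converge, because $m_0\alpha/2>n$, and they do not depend on
$m$. Since $R<\gamma/2$, the whole expression tends to zero as $m\to\infty$.
Letting $R$ increase to $\gamma/2$ in (\ref{eq:loss}), we conclude that
\[
R_p^+(K,d,B_t)\ge\frac\gamma2-\frac1{2K}
=\frac1{2K}\left(\log\frac{K^{1/q}}{d}-17\right).
\]

\section{Proof of the Lower Bound for List WSCs}\label{sec:list}

We use the code (\ref{eq:code}) at almost twice the rate. As in the work of
Erd\H{o}s and Tetali on representation functions \cite{ET}, overlapping
representations are reduced to disjoint ones by the sunflower lemma \cite{ER}.
The lemma states that any family of more than $j!(h-1)^j$ sets of size $j$
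contains $h$ sets whose pairwise intersections all equal one set, called the
core.

Let $t$ be finite, and put
\[
r=\lceil4\log K\rceil,\qquad h=r(2t)^K,\qquad L_0=(K+1)(2t)^KK!\,h^K.
\]
Suppose that an open ball of radius $d/2$ contains $\bC\bb$ for more than $L_0$
vectors $\bb\in\mathcal{B}_K$. At most $(2t)^K$ vectors share a support, so
these vectors have more than $K!\,h^K$ distinct supports of one common size.
Among the supports is a sunflower with $h$ members. Choose one of the vectors
for each member. At least $r$ of the chosen vectors agree on the core.

Set the core entries of these $r$ vectors to zero. This does not change their
differences. We obtain $\bb_1,\ldots,\bb_r\in\mathcal{B}_K$ with pairwise
disjoint supports of a common size $k\ge1$, such that
$\nm{\bC(\bb_i-\bb_1)}_p<d$ for all $i$. By (\ref{eq:bad}), $2k>k_0$ and
\begin{equation}\label{eq:petals}
\nm{\bH\bb_i-\bH\bb_1}_p\le\delta,\qquad i=2,\ldots,r.
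\end{equation}

For fixed $\bb_1,\ldots,\bb_r$, condition on the columns in the support of
$\bb_1$. The $r-1$ events in (\ref{eq:petals}) are then independent, and by
Theorem~\ref{thm:small} each has probability at most $2^Ke^{-mk\gamma}$. So
$\bC$ fails to have list size $L_0$ with probability at most
\[
\sum_{k_0/2<k\le K}(2tN)^{rk}\,2^{rK}e^{-(r-1)mk\gamma}.
\]
This tends to zero if $N=\lfloor e^{Rm}\rfloor$ and $0<R<(1-1/r)\gamma$. Since
$\gamma/r\le1/(2K)$, (\ref{eq:loss}) shows that for all $L\ge L_0$,
\[
R_{p,L}^+(K,d,B_t)\ge\gamma-\frac1K
=\frac1K\left(\log\frac{K^{1/q}}{d}-17\right).
\]
This completes the proof of Theorem~\ref{thm:list}.

\section{Conclusions}\label{sec:concl}

Gamma distributed codewords double the known achievable exponent of $l_1$-WSCs
and of nonnegative $l_1$-WSCs. For every $l_p$-norm, the exponent with bounded
lists is $\frac1K\log(K^{1/q}/d)+O(1/K)$, and unique decoding achieves at least
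half of this to leading order. For the Euclidean norm, we improved the
second-order term of the upper bound. Whether the factor of two between unique
decoding and list decoding is necessary remains open for every $p$.

\appendix

\subsection{Two Facts on Characteristic Functions}

For $1\le q\le2$, the function $e^{-|x|^q}$ is the characteristic function of a
symmetric stable law \cite{Feller}.

\begin{lemma}\label{lem:stable}
Let $1\le q\le2$, and let $Z$ satisfy $\E\,e^{\ii xZ}=e^{-|x|^q}$ for all real
$x$. For every $\beta>0$,
\[
\E(1+\beta^2Z^2)^{-s}\le
\begin{cases}\beta^{-s},&0<s\le1,\\ 1/(\beta\sqrt s),&s\ge1.\end{cases}
\]
\end{lemma}
\begin{IEEEproof}
By Fourier inversion, $Z$ has a density bounded by
\[
\frac1{2\pi}\int_{\mathbb{R}} e^{-|x|^q}dx=\frac{\Gamma(1+1/q)}{\pi}\le\frac1\pi.
\]
Hence $\E(1+\beta^2Z^2)^{-1}\le1/\beta$. For $s\le1$, apply Jensen's inequality.
For $s\ge1$, use $(1+\beta^2Z^2)^s\ge1+s\beta^2Z^2$.
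\end{IEEEproof}

\begin{lemma}\label{lem:sinc}
For all real $x\ne0$, one has $|(\sin x)/x|\le(1+x^2/3)^{-1/2}$.
\end{lemma}
\begin{IEEEproof}
The claim is that $(x^{-2}+1/3)\sin^2x\le1$, which is clear for $|x|\ge\pi$. For
$0<|x|<\pi$, pair the terms $n$ and $-n$ in the partial fraction expansion and
use convexity:
\[
\frac1{\sin^2x}=\sum_{n\in\mathbb{Z}}\frac1{(x-n\pi)^2}
\ge\frac1{x^2}+\sum_{n\ge1}\frac{2}{n^2\pi^2}=\frac1{x^2}+\frac13.
\]
\end{IEEEproof}

\subsection{Packings Inside a Ball}

The following bound comes from a standard random covering argument.

\begin{lemma}\label{lem:ball}
If $\mathcal{X}\subset\mathbb{R}^m$ has minimum Euclidean distance at least $d$
and all its points have norm at most $r$, then
$|\mathcal{X}|\le\Delta_m\,(2(r+d)/d)^m$.
\end{lemma}
\begin{IEEEproof}
Let $V_m$ be the volume of the unit ball, and fix $T>4(r+d)$. Choose
independent uniform points $\bc_1,\bc_2,\ldots$ in the torus
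$\mathbb{R}^m/T\mathbb{Z}^m$. For $j\ge1$ and $\bx\in\mathcal{X}$, keep the
point $\bc_j+\bx$ if its distance from each of $\bc_1,\ldots,\bc_{j-1}$ exceeds
$r+d$. Two kept points are at distance at least $d$: by assumption if they have
the same $j$, and by the triangle inequality otherwise.

With $\beta=V_m(r+d)^m/T^m$, the expected number of kept points is
$|\mathcal{X}|\sum_{j\ge1}(1-\beta)^{j-1}=|\mathcal{X}|/\beta$. The kept points
lift to the centers of a periodic packing of $\mathbb{R}^m$ by balls of radius
$d/2$. Therefore $(|\mathcal{X}|/\beta)\,V_m(d/2)^m/T^m\le\Delta_m$, which is
the claim.
\end{IEEEproof}

\end{document}
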